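\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\dAff}{\mathrm{dAff}}
\newcommand{\DR}{\mathbf{DR}}
\newcommand{\uMap}{\underline{\mathbf{Map}}}
\newcommand{\Fol}{\mathcal{F}ol}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
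\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{reminder}[thm]{Reminder}

\title{The Mapping Theorem for Derived Foliations by Adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short algebraic proof of Alfieri's theorem that, in characteristic zero, a derived foliation on $Y$ induces one on the mapping stack $\uMap_S(X,Y)$, with the expected tangent complex.

We show that, for $X\to S$ proper-schematic and local complete intersection, the pull-back of derived foliations from $W/S$ to $(X\times_SW)/X$ has a right adjoint. The foliation on the mapping stack is obtained by pulling back along the evaluation map and applying this adjoint. The same formula gives the push-forward of foliations to Weil restrictions. The construction needs no flatness, Deligne-Mumford or representability assumption.
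\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we give a new proof of the mapping theorem for derived foliations, which is due to Victor Alfieri \cite{Alf}. The setting is derived algebraic geometry \cite{HAGII,SAG} over a fixed $\mathbb Q$-algebra $k$, and foliations are understood in the sense of Bertrand Toën and Gabriele Vezzosi \cite{TV1,TV2}.

\subsection{The Classical Picture}

Let $Y$ be a manifold with a foliation $F$, and let $M$ be a space of maps $X\to Y$. Each point $x\in X$ gives an evaluation map $ev_x:M\to Y$, hence a foliation $ev_x^*F$ on $M$. A path in $M$ ought to stay in a leaf exactly when it moves the image of every $x$ inside a leaf of $F$. The foliation one wants on $M$ is therefore the intersection of the family $(ev_x^*F)_{x\in X}$.

An intersection of foliations on $M$ is a categorical product, and products indexed by $X$ are right adjoint to the formation of constant families. This is only a motivation, but it tells us which functor to construct in derived geometry.

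\subsection{Main Results and Earlier Work}

We write $\Fol(Z/X)$ for the $\infty$-category of perfect derived foliations on $Z$ relative to $X$. We abbreviate ``locally of finite presentation'' to lfp, and ``local complete intersection'' (that is, quasi-smooth) to lci. A map is \emph{proper-schematic} if its base changes to derived affines are proper derived schemes.

\begin{thm}\label{main}
Let $S$ be a derived stack, let $X\to S$ be proper-schematic and lci, and let $Y\to S$ be lfp. Put $M=\uMap_S(X,Y)$, with evaluation $ev:X\times_SM\to Y$ and projection $\pi:X\times_SM\to M$. There is a functor
\[\Fol(Y/S)\to\Fol(M/S),\qquad \F\mapsto\F_{\mathbf{Map}},\]
characterized by equivalences, natural in $\F$ and in $\G\in\Fol(M/S)$,
\[\Map_{\Fol(M/S)}(\G,\F_{\mathbf{Map}})\simeq\Map_{\Fol(X\times_SM/X)}(\pi^*\G,ev^*\F).\]
\end{thm}

\begin{prop}\label{tangent}
If moreover $Y$ and $M$ are relative derived Artin stacks lfp over $S$, then
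\[\TT_{\F_{\mathbf{Map}}}\simeq\pi_*ev^*\TT_\F,\]
compatibly with the maps to $\TT_{M/S}\simeq\pi_*ev^*\TT_{Y/S}$. In particular, at the $S$-point of $M$ given by $g:X\to Y$, the tangent complex of $\F_{\mathbf{Map}}$ is $\Gamma_S(X,g^*\TT_\F)$, the direct image of $g^*\TT_\F$ on $S$.
\end{prop}

As in \cite{Alf}, the theorem is a case of a statement on Weil restrictions. For $f:X\to S$ and $Z\to X$, recall that $f_*Z\to S$ is defined by $\Map_S(T,f_*Z)=\Map_X(X\times_ST,Z)$.

\begin{thm}\label{push}
Let $f:X\to S$ be proper-schematic and lci, and let $Z\to X$ be lfp. Let $ev:X\times_Sf_*Z\to Z$ be the co-unit and $\pi:X\times_Sf_*Z\to f_*Z$ the projection. There is a functor
\[f_{*,\Fol}:\Fol(Z/X)\to\Fol(f_*Z/S)\]
characterized by natural equivalences $\Map(\G,f_{*,\Fol}\F)\simeq\Map(\pi^*\G,ev^*\F)$.
\end{thm}

Alfieri constructs these functors and proves the tangent formula under three further assumptions: $f$ is flat, the target is relatively Deligne-Mumford, and the mapping stack or Weil restriction is relatively Artin. He first identifies foliations with linear stacks over a graded loop stack, equivariant for the group stack $\mathcal H=B\mathbb G_a\rtimes\mathbb G_m$, and extends this equivalence from affines to Deligne-Mumford stacks. He then shows that Weil restriction preserves each part of this structure. Finally he proves that $f_*Z$ is again Deligne-Mumford, in order to return to foliations. The account of direct images in \cite[Chapter~2]{TV2} is taken from his work.

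Our proof stays with the graded mixed algebras that define foliations, and needs none of these steps. The adjoint functor theorem produces a graded mixed algebra. Whether it is a foliation depends only on its underlying graded algebra, which the Yoneda lemma identifies. No result of \cite{Alf} is used, except in Remark~\ref{compare}, where we check that the two constructions agree.

Several ingredients have a history. Pulling back along $ev$ and then integrating over $X$ is the pattern of the AKSZ construction in \cite{PTVV}. Passing from a left adjoint of $f^*$ on modules to one on commutative algebras is how Halpern-Leistner and Preygel, following Lurie, treat Weil restrictions of affine morphisms \cite{HLP}. We apply that argument with coefficients in graded mixed modules over a de Rham algebra. The left adjoint on perfect complexes also appears in \cite{Alf}. Lemma~\ref{forms}, needed only for tangent complexes, is a version with coefficients of the comparison for $1$-forms in \cite[Prop.~1.14]{PTVV} and \cite{CS}. Its proof is in the spirit of the descent argument for cotangent complexes in \cite{Bha}.

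\subsection{Plan of the Paper}

Section~\ref{defs} recalls the definitions. Section~\ref{adj} constructs the right adjoint, the main step being Proposition~\ref{affine}. Section~\ref{proofs} deduces the three statements above. Section~\ref{apps} discusses the range of the argument and its application to stable maps.

\section{Derived Foliations}\label{defs}

All constructions are derived, and questions of size are handled by universes. We write $\Map$ for mapping spaces, $\Hom$ for mapping spectra, and subscripts for base changes, as in $X_W=X\times_SW$. A map is a relative derived Artin stack if each base change to a derived affine is $n$-geometric for some $n$ \cite[Def.~1.3.3.1]{HAGII}. This includes relative derived Deligne-Mumford stacks.

\subsection{Algebraic Definitions}

Let $dg^{gr}$ be the symmetric monoidal $\infty$-category of graded complexes $(E(n))_{n\in\mathbb Z}$ over $k$. Let $\epsilon\text{-}dg^{gr}$ be that of graded mixed complexes, which carry in addition maps $\epsilon:E(n)\to E(n+1)[-1]$ with $\epsilon^2=0$. Let $\mathcal A$ be the $\infty$-category whose objects are the finitely presented maps $V\to U$ of derived affines, and whose morphisms are the commutative squares.

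\begin{notation}
For $(V=\Spec B\to U=\Spec A)\in\mathcal A$, the de Rham algebra $\DR(V/U)$ is a commutative algebra in $\epsilon\text{-}dg^{gr}$. Its underlying graded algebra is $\Sym_B(\LL_{V/U}[1])$, with $\LL_{V/U}[1]$ in weight $1$. We set
\[\C(V/U)=\Mod_{\DR(V/U)}(\epsilon\text{-}dg^{gr}),\qquad \C^{gr}(V/U)=\Mod_{\DR(V/U)}(dg^{gr}).\]
\end{notation}

These are presentably symmetric monoidal stable $\infty$-categories. They are $A$-linear through $A=\DR(U/U)\to\DR(V/U)$, and functorial on $\mathcal A^\op$ by extension of scalars. They are compactly generated, because the functors $E\mapsto E(n)$ are jointly conservative and preserve limits and colimits. The functor $(-)^{gr}:\C(V/U)\to\C^{gr}(V/U)$ which forgets $\epsilon$ is $A$-linear and symmetric monoidal, and preserves colimits.

\begin{df}[\cite{TV2,Alf}]\label{deffol}
A \emph{derived foliation} on $V$ relative to $U$ is an algebra $F\in\CAlg(\C(V/U))$ such that $B\to F(0)$ and $\Sym_BF(1)\to F^{gr}$ are equivalences and $\LL_F:=F(1)[-1]$ is perfect. These objects span a full subcategory $\Fol(V/U)\subset\CAlg(\C(V/U))^\op$.
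\end{df}

The unit of $F$ gives a map $\LL_{V/U}\to\LL_F$. Its fiber $N_F$ is the \emph{conormal complex}, and it is perfect. Let $\phi:(V'\to U')\to(V\to U)$ be a morphism of $\mathcal A$. Since $\Sym$ preserves pushouts, the graded algebra underlying $\phi^*F=F\otimes_{\DR(V/U)}\DR(V'/U')$ is free on $\cofib(\phi^*N_F\to\LL_{V'/U'})[1]$. Hence $\phi^*F$ is a foliation, and $N_{\phi^*F}\simeq\phi^*N_F$.

\subsection{Global Definitions}

\begin{df}
A \emph{chart} of a map of derived stacks $Z\to X$ is a commutative square $(V\to U)\to(Z\to X)$ with $(V\to U)\in\mathcal A$. Charts form an $\infty$-category $I(Z/X)$. For $\Phi$ any of the functors $\Fol$, $\C$, $\C^{gr}$, we set
\[\Phi(Z/X)=\lim_{I(Z/X)^\op}\Phi(V/U).\]
\end{df}

For lfp maps this is the definition of $\Fol(Z/X)$ in \cite{Alf}. The formula makes sense for every map, and gives pull-back functors along all commutative squares. Note that $\Fol(Z/X)$ is a full subcategory of $\CAlg(\C(Z/X))^\op$.

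\begin{lem}\label{charts}
Let $Z\to X$ be a map of derived stacks.
\begin{enumerate}
\item The functor $I(Z/X)\to\dAff/Z$, $(V\to U)\mapsto V$, is cofinal.
\item If $Z\to X$ is affine and of finite presentation, then $\Phi(Z/X)$ is the limit of the $\Phi(Z_T/T)$ over the derived affines $T\to X$.
\item For any maps $X\to S\leftarrow W$, we have
\[\Phi(X_W/X)\simeq\lim_{(V\to U)\in I(W/S)^\op}\Phi(X_V/X_U).\]
\end{enumerate}
\end{lem}

\begin{proof}
Right adjoints are cofinal. The functor in (1) is right adjoint to $V\mapsto(V=V)$. In (2), the functor $T\mapsto(Z_T\to T)$ is right adjoint to $(V\to U)\mapsto U$.

For (3), let $h(Z/X)$ be the presheaf on $\mathcal A$ represented by $Z\to X$. By definition, $\Phi(Z/X)$ is the value at $h(Z/X)$ of the extension of $\Phi$ that takes colimits of presheaves to limits. Now $h(W/S)$ is the colimit of the $h(V/U)$ over $I(W/S)$. Pull this colimit back along $h(X_W/X)\to h(W/S)$. Colimits of presheaves are universal and $h$ preserves fiber products, so $h(X_W/X)$ is the colimit of the $h(X_V/X_U)$.
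\end{proof}

By (1), $\QCoh(Z)$ is the limit of the $\QCoh(V)$ over all charts. The conormal complexes of $\F\in\Fol(Z/X)$ on charts therefore glue to a perfect complex $N_\F$ on $Z$. It is contravariant in $\F$ and commutes with pull-back.

\subsection{Cotangent Complexes}

This subsection defines the tangent complex of a foliation on a stack. It plays no part in Theorems~\ref{main} and~\ref{push}.

\begin{lem}\label{forms}
Let $Z\to X$ be an lfp relative derived Artin stack. For every $E\in\QCoh(Z)$, the natural map
\[\Hom(E,\LL_{Z/X})\to\lim_{I(Z/X)^\op}\Hom(E|_V,\LL_{V/U})\]
is an equivalence.
\end{lem}

\begin{proof}
If $Z$ and $X$ are affine, that is $(-1)$-geometric, then $I=I(Z/X)$ has a final object and the claim is clear. Now let $0\le n\le\infty$. Suppose that $Z_U$ is $n$-geometric for every affine $U\to X$ (no condition if $n=\infty$). Suppose also that the lemma holds for $W\to U$ whenever $U$ is affine and $W$ is lfp over $U$ and $m$-geometric for some $m<n$. We prove it for $Z\to X$. This suffices, by induction on $n$ followed by the case $n=\infty$.

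Let $J\supset I$ be the $\infty$-category of squares $(W\to U)\to(Z\to X)$ with $W\to U$ as above. Define a functor on $J^\op$ by
\[\Psi(W)=\Hom(E|_W,\LL_{W/Z_U}),\qquad\text{where }\LL_{W/Z_U}=\cofib(\LL_{Z/X}|_W\to\LL_{W/U}).\]
By Lemma~\ref{charts}(1), the cofiber of the map in the statement is $P=\lim_{I^\op}\Psi$. By the same lemma and the induction hypothesis, $\Psi(W)\simeq\lim_{I(W/U)^\op}\Psi$. Thus $\Psi$ is right Kan extended from $I^\op$, and $P\simeq\lim_{J^\op}\Psi$.

The diagonal of an $n$-geometric stack is $(n-1)$-representable, so $W\mapsto W^2:=W\times_{Z_U}W$ is an endofunctor of $J$. The projections $p_1,p_2:W^2\to W$ are natural transformations from it to the identity. Hence the two maps
\[p_1^*,p_2^*:P\to\lim_{W\in J^\op}\Psi(W^2)\]
are homotopic, both being the restriction of the limit along this endofunctor. On the other hand, $\LL_{W^2/Z_U}\simeq p_1^*\LL_{W/Z_U}\oplus p_2^*\LL_{W/Z_U}$. Restricting sheaves to the diagonal gives a natural map $\Psi(W^2)\to\Psi(W)\oplus\Psi(W)$, whose composites with $p_1^*$ and $p_2^*$ are the two inclusions. The two inclusions $P\to P\oplus P$ are therefore homotopic, and $P\simeq0$.
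\end{proof}

\begin{df}
Let $Z\to X$ be as in the lemma, and $\F\in\Fol(Z/X)$. By the lemma, the maps $N_\F|_V\to\LL_{V/U}$ on charts come from a unique map $N_\F\to\LL_{Z/X}$. Its cofiber is the \emph{cotangent complex} $\LL_\F$, and the \emph{tangent complex} is $\TT_\F=\LL_\F^\vee$.
\end{df}

Lemmas~\ref{charts}(1) and~\ref{forms} give $\Hom(E,\LL_\F)\simeq\lim\Hom(E|_V,\LL_{\F|_{V/U}})$ for all $E$. So $\LL_\F$ is the limit of the direct images on $Z$ of the cotangent complexes on charts, which is the complex used in \cite{Alf}.

Let $\phi:(Z'\to X')\to(Z\to X)$ be a square between lfp relative derived Artin stacks. Any morphism $\G\to\phi^*\F$ in $\Fol(Z'/X')$ gives a square
\begin{equation}\label{square}
\begin{CD}
\phi^*N_\F @>>> \phi^*\LL_{Z/X}\\
@VVV @VVV\\
N_\G @>>> \LL_{Z'/X'}.
\end{CD}
\end{equation}
It commutes by Lemma~\ref{forms}, since both composites have the same image in the limit over the charts of $Z'\to X'$.

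\section{A Right Adjoint to the Pull-back}\label{adj}

Foliations are opposite to algebras, so we begin by constructing a left adjoint on algebras.

\subsection{Adjunction for Commutative Algebras}

\begin{reminder}\label{proper}
Let $f:X\to S$ be proper-schematic and lci. We use three standard facts.
\begin{enumerate}
\item The functor $f_*:\QCoh(X)\to\QCoh(S)$ satisfies base change and the projection formula \cite[Prop.~3.10]{BFN}.
\item It preserves perfect complexes \cite[Thm.~6.1.3.2]{SAG}; see also \cite{Toe}.
\item If $S$ is affine, perfect complexes generate $\QCoh(X)$ under colimits \cite[Prop.~3.19]{BFN}.
\end{enumerate}
\end{reminder}

For $P$ perfect on $X$, put $f_+P=(f_*(P^\vee))^\vee$. This complex is perfect. The projection formula gives, for all $K\in\QCoh(S)$,
\[\Hom(P,f^*K)\simeq\Gamma(S,f_*(P^\vee)\otimes K)\simeq\Hom(f_+P,K).\]
The formation of $f_+P$ and of the unit $P\to f^*f_+P$ commutes with base change.

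If $S=\Spec A$, then by (3) $f_+$ extends to a left adjoint of $f^*$ on all of $\QCoh(X)$. This adjunction is $A$-linear. Indeed, the canonical map $f_+(f^*K\otimes P)\to K\otimes f_+P$ is an equivalence when $K$ is a shift of $A$, and both sides preserve colimits in $K$.

\begin{lem}\label{algebras}
Let $f:X\to\Spec A$ be proper-schematic and lci. For a presentably symmetric monoidal $A$-linear $\infty$-category $\mathcal D$, put $\mathcal D_X=\QCoh(X)\otimes_A\mathcal D$.
\begin{enumerate}
\item The functor $f^*:\CAlg(\mathcal D)\to\CAlg(\mathcal D_X)$ has a left adjoint $f_\sharp$.
\item Let $\Theta:\mathcal D\to\mathcal D'$ be $A$-linear, symmetric monoidal and colimit-preserving. Then the canonical map $f_\sharp\circ(1\otimes\Theta)\to\Theta\circ f_\sharp$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Tensoring the $A$-linear adjunction $f_+\dashv f^*$ with $\mathcal D$ gives an adjunction $f_+\otimes1\dashv f^*\otimes1$. Its functors, unit and co-unit commute with $\Theta$, which acts on the other tensor factor. In particular $f^*\otimes1:\mathcal D\to\mathcal D_X$ preserves limits as well as colimits. Limits and sifted colimits of algebras are computed on underlying objects, so (1) follows from the adjoint functor theorem \cite[Cor.~5.5.2.9]{HTT}.

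Since $f^*$ commutes with the forgetful functors, passing to left adjoints gives $f_\sharp\Sym(E)\simeq\Sym((f_+\otimes1)E)$. On a free algebra $\Sym(E)$, the map in (2) is therefore $\Sym$ of the equivalence $(f_+\otimes1)(1\otimes\Theta)E\simeq\Theta(f_+\otimes1)E$. Both functors in (2) preserve colimits, and every algebra is a geometric realization of free algebras. This proves (2).
\end{proof}

\subsection{Adjunction in the Affine Case}

Fix $(V=\Spec B\to U=\Spec A)\in\mathcal A$ and a proper-schematic lci map $f:X\to U$. We write $\pi$ both for the projection $X_V\to V$ and for the square $(X_V\to X)\to(V\to U)$.

\begin{lem}\label{tensor}
For every morphism $(V'\to U')\to(V\to U)$ in $\mathcal A$, the natural symmetric monoidal functor
\[\QCoh(X)\otimes_A\C(V'/U')\to\C(X_{V'}/X_{U'}),\]
given by pull-back on both factors, is an equivalence. The same holds for $\C^{gr}$.
\end{lem}

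\begin{proof}
A compactly generated $A$-linear stable $\infty$-category is dualizable, so tensoring with it preserves limits \cite[\S D.7]{SAG}. Writing $\QCoh(X)$ as a limit over affines, we get in particular $\QCoh(X_{U'})\simeq\QCoh(X)\otimes_A\QCoh(U')$. We may therefore assume $(V'\to U')=(V\to U)$.

If $X$ is replaced by any affine $T=\Spec A'$ over $U$, then $\DR(T_V/T)\simeq A'\otimes_A\DR(V/U)$, by base change for cotangent complexes. Both sides are then the $\infty$-category of $A'$-modules in $\C(V/U)$. Now take the limit over the affines $T\to X$, using dualizability on the left and Lemma~\ref{charts}(2) on the right. The proof for $\C^{gr}$ is the same.
\end{proof}

\begin{prop}\label{affine}
The functor $\pi^*:\Fol(V/U)\to\Fol(X_V/X)$ has a right adjoint $\Pi$, which commutes with pull-back along every morphism $(V'\to U')\to(V\to U)$ of $\mathcal A$. The co-unit $\pi^*\Pi G\to G$ induces an equivalence $\pi_+N_G\simeq N_{\Pi G}$.
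\end{prop}

\begin{proof}
By Lemmas~\ref{tensor} and~\ref{algebras}(1), the functor
\[\pi^*:\CAlg(\C(V/U))\to\CAlg(\C(X_V/X))\]
has a left adjoint $f_\sharp$. It commutes with pull-backs, by Lemma~\ref{algebras}(2) for $\Theta:\C(V/U)\to\C(V'/U')$. We must show that $f_\sharp G$ is a foliation when $G$ is one, and compute its conormal complex.

Put $L=\LL_{V/U}$ and $D=\Sym_B(L[1])$. By Lemma~\ref{algebras}(2) for $\Theta=(-)^{gr}$, the graded $D$-algebra $(f_\sharp G)^{gr}$ corepresents the functor
\[R\mapsto\Map_{\CAlg(\C^{gr}(X_V/X))}(G^{gr},\pi^*R).\]
By Lemma~\ref{charts}(2), algebras in $\C^{gr}(X_V/X)$ are graded quasi-coherent algebras on $X_V$ under $\pi^*D=\Sym(\pi^*L[1])$. In these terms, $G^{gr}$ is free on $\cofib(N_G\to\pi^*L)[1]$. Let $\pi_+N_G\to L$ be adjoint to $N_G\to\pi^*L$, and let $L'$ be its cofiber.

For a graded $D$-algebra $R$, put $K=R(1)[-1]$, which receives a map from $L$. Since $\Sym(-[1])$ is left adjoint to $R\mapsto R(1)[-1]$, we have, naturally in $R$,
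\begin{align*}
\Map_{\pi^*D}(G^{gr},\pi^*R)
&\simeq\{\text{null-homotopies of }N_G\to\pi^*L\to\pi^*K\}\\
&\simeq\{\text{null-homotopies of }\pi_+N_G\to L\to K\}\\
&\simeq\Map_D(\Sym_B(L'[1]),R).
\end{align*}
By the Yoneda lemma, $(f_\sharp G)^{gr}\simeq\Sym_B(L'[1])$ as graded $D$-algebras. As $L'$ is perfect, $f_\sharp G$ is a foliation with conormal complex $\pi_+N_G$. Following the identity of $\Sym_B(L'[1])$ through these equivalences shows that the unit $G\to\pi^*f_\sharp G$ induces the unit $N_G\to\pi^*\pi_+N_G$ on conormal complexes. Restricting $f_\sharp$ to foliations and passing to opposite categories gives $\Pi$.
\end{proof}

\subsection{Adjunction in the Global Case}

\begin{thm}\label{global}
Let $X\to S$ be proper-schematic and lci, let $W\to S$ be any map of derived stacks, and let $\pi:X_W\to W$ be the projection. Then $\pi^*:\Fol(W/S)\to\Fol(X_W/X)$ has a right adjoint $\Pi$, and the co-unit induces an equivalence $\pi_+N_\G\simeq N_{\Pi\G}$.
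\end{thm}

\begin{proof}
By Lemma~\ref{charts}(3), $\pi^*$ is the limit over $I(W/S)^\op$ of the functors $\Fol(V/U)\to\Fol(X_V/X_U)$. By Proposition~\ref{affine}, these have right adjoints which commute with the transition functors. The limit of such a diagram has a right adjoint, computed termwise together with its co-unit \cite[Cor.~4.7.4.18]{HA}. Since $\pi_+$ commutes with base change, the map $\pi_+N_\G\to N_{\Pi\G}$ restricts on each chart to the equivalence of Proposition~\ref{affine}.
\end{proof}

\section{Pushforward of Derived Foliations}\label{proofs}

\subsection{Weil Restrictions and Mapping Stacks}

\begin{proof}[Proof of Theorem~\ref{push}]
Apply Theorem~\ref{global} to $W=f_*Z$, and set
\[f_{*,\Fol}=\Pi\circ ev^*:\Fol(Z/X)\to\Fol(X_W/X)\to\Fol(W/S).\]
The stated universal property is the adjunction $\pi^*\dashv\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
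Let $f:X\to S$ be the structure map and $Z=X\times_SY$, so that $f_*Z=M$. Let $p$ be the square $(Z\to X)\to(Y\to S)$, and set $\F_{\mathbf{Map}}=f_{*,\Fol}(p^*\F)$. The composite of the co-unit $X_M\to Z$ with $Z\to Y$ is the evaluation map, so the universal property follows from Theorem~\ref{push}.
\end{proof}

\begin{rmk}\label{compare}
Under the hypotheses of \cite{Alf}, our foliations agree with the ones constructed there, mixed structure included. In that paper, a relative spectrum functor $\mathbb V$ embeds $\Fol(Z/X)$ fully faithfully into $\mathcal H$-equivariant stacks over the graded loop stack $\mathcal L^{gr}(Z/X)$, and turns pull-backs into base changes. The push-forward $\E$ of $\F$ is defined by $\mathbb V(\E)=f_*\mathbb V(\F)$, over $f_*\mathcal L^{gr}(Z/X)\simeq\mathcal L^{gr}(f_*Z/S)$. A morphism $\G\to\E$ is thus an equivariant map from $X\times_S\mathbb V(\G)\simeq\mathbb V(\pi^*\G)$ to $\mathbb V(\F)$ over $\mathcal L^{gr}(Z/X)$. This is the same as a morphism $\pi^*\G\to ev^*\F$, so $\E\simeq f_{*,\Fol}\F$ by the Yoneda lemma.
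\end{rmk}

\subsection{Tangent Complexes}

\begin{prop}\label{tangentpush}
In Theorem~\ref{push}, suppose that $Z\to X$ and $M=f_*Z\to S$ are lfp relative derived Artin stacks. Let $\E=f_{*,\Fol}\F$. Then $\TT_\E\to\TT_{M/S}$ is canonically equivalent to the image of $\TT_\F\to\TT_{Z/X}$ under $\pi_*ev^*$.
\end{prop}

\begin{proof}
Apply \eqref{square} to the co-unit $\pi^*\E\to ev^*\F$. The bottom row is $\pi^*N_\E\to\LL_{X_M/X}\simeq\pi^*\LL_{M/S}$, which is the pull-back of $N_\E\to\LL_{M/S}$ by \eqref{square} for $\phi=\pi$. By adjunction we obtain a commutative square
\[
\begin{CD}
\pi_+ev^*N_\F @>>> \pi_+ev^*\LL_{Z/X}\\
@VVV @VVV\\
N_\E @>>> \LL_{M/S}.
\end{CD}
\]
The left map is an equivalence by Theorem~\ref{global}.

The right map is the usual identification of the cotangent complex of a Weil restriction, whose proof we recall. Let $m:T\to M$ be an affine point, corresponding to $g:X_T\to Z$, and let $K\in\QCoh(T)$ be connective. Write $T[K]$ for the trivial square-zero extension. Base change to $X$ and composition with $ev$ identify extensions of $m$ to $T[K]$ over $S$ with extensions of $g$ to $X_{T[K]}=X_T[\pi^*K]$ over $X$. Hence the right map induces
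\[\Map(m^*\LL_{M/S},K)\simeq\Map(g^*\LL_{Z/X},\pi^*K)\simeq\Map(m^*\pi_+ev^*\LL_{Z/X},K).\]
Both complexes are perfect, so connective after a shift, and connective $K$ detect equivalences between them.

Taking horizontal cofibers gives $\pi_+ev^*\LL_\F\simeq\LL_\E$ under $\LL_{M/S}$. It remains to dualize, using $(\pi_+P)^\vee\simeq\pi_*(P^\vee)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tangent}]
The square $p$ in the proof of Theorem~\ref{main} is cartesian. Both vertical maps of \eqref{square} are then equivalences for $\G=p^*\F$, so $\TT_{p^*\F}\simeq p^*\TT_\F$ over $\TT_{Z/X}\simeq p^*\TT_{Y/S}$. The global formula now follows from Proposition~\ref{tangentpush}. The formula at $g$ follows by base change along the corresponding section $S\to M$.
\end{proof}

\section{Applications and Further Remarks}\label{apps}

\subsection{Other Sources}

The hypothesis on $f$ was used only through Reminder~\ref{proper}, for $f$ and its base changes. These facts also hold for proper lci relative derived algebraic spaces \cite[\S3.4.2, Thm.~6.1.3.2, Prop.~9.6.1.1]{SAG}, so our results hold for such maps as well.

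Alfieri \cite{Alf} announces work in progress on an extension to targets with a perfect cotangent complex and to $\mathcal O$-compact maps $f$. Our results cover Artin targets and non-flat $f$. We make no claim about general $\mathcal O$-compact maps, for which Reminder~\ref{proper}(3) is not available.

\subsection{Foliations on Moduli of Stable Maps}

Let $Y$ be a smooth complex projective variety with a derived foliation $\F$. Let $X\to S$ be the universal curve over the stack of pre-stable curves of genus $g$ with $n$ marked points. The derived stack of stable maps $\mathbb R\overline{\mathbf M}_{g,n}(Y;\beta)$ is open in $\uMap_S(X,Y\times S)$, which is an lfp derived Artin stack \cite{STV}. Pull $\F$ back to $\Fol(Y\times S/S)$, apply Theorem~\ref{main}, and restrict to this open substack. This gives the foliation on $\mathbb R\overline{\mathbf M}_{g,n}(Y;\beta)$ relative to $S$ considered in \cite{Alf}. By Proposition~\ref{tangent} and base change, its tangent complex at a stable map $u:C\to Y$ is $\Gamma(C,u^*\TT_\F)$.

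\end{document}
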